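\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{\textbf{\Large Sharp bounds for eigenvalues of polyharmonic operators\\
with complex potentials in all dimensions below the order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal disk containing the eigenvalues of $(-\Delta)^s+V$ in $\Real^d$ with a complex integrable potential, for all integer $s>d/2$ and, if $d\geq2$, for all real $s>d/2$. The case $d=s=2$ proves a conjecture of Ibrogimov, Krej\v{c}i\v{r}\'{\i}k and Laptev. On the line, the same formula fails for exactly two intervals of fractional powers.
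\end{abstract}

\section{Introduction}

The lowest eigenvalue of a self-adjoint elliptic operator is given by a variational principle, so optimal bounds for it reduce to sharp Sobolev inequalities. For complex potentials this reduction is lost. It is then a separate question whether the self-adjoint constants remain valid.

The first positive answer is due to Abramov, Aslanyan and Davies~\cite{AAD}, who proved that $|\lambda|^{1/2}\leq\frac12\|V\|_{L^1(\Real)}$ for the discrete eigenvalues of one-dimensional Schr\"odinger operators. Here we answer the question for
\begin{equation}\label{op}
 H_V:=(-\Delta)^s\dot{+}V \qquad\mbox{in}\qquad L^2(\Real^d)
\end{equation}
with integrable $V$, in every dimension $d$ and for every real $s>d/2$.

The closest earlier work is that of Ibrogimov, Krej\v{c}i\v{r}\'{\i}k and Laptev~\cite{IKL} on the case $s=2$. Their Theorem~1 states that $|\lambda|\leq C_d\|V\|_{L^1}^{4/(4-d)}$ for all eigenvalues if $d\leq3$. They obtain the sharp values $C_1=\frac14$ and $C_3=\frac14(4\pi)^{-4}$ from elementary formulae for the resolvent kernels. Their constant $C_2$ is not explicit, and they conjecture that $C_2=\frac1{64}$ is admissible. They also point to operators of higher order as a possible extension.

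Eigenvalue bounds for powers of the Laplacian, without optimal constants, were given by Enblom~\cite{Enblom} and, for $2s<d$, by Cuenin~\cite{Cuenin}. Absence of eigenvalues for $s=2$ and $d\geq5$ is studied in~\cite{CFK}. Sharp $L^1$-enclosures for other one-dimensional models can be found in~\cite{FLS,CI}. For~\eqref{op} with complex $V\in L^1$, as far as we know, the optimal constant was available only for the three pairs $(d,s)=(1,1)$, $(1,2)$ and $(3,2)$.

Throughout, $V$ is a finite complex Borel measure on $\Real^d$ and $\|V\|$ is its total variation, so that $\|V\|=\|V\|_{L^1(\Real^d)}$ for functions. The sum in~\eqref{op} is a sum of forms, see Section~\ref{Sec.pre}. With $|B_d|$ the volume of the unit ball, we put
\begin{equation}\label{const}
 \kappa:=\frac{d}{2s}\in(0,1),\qquad
 A_{d,s}:=\frac{|B_d|}{(2\pi)^d}\,\frac{\pi\kappa}{\sin\pi\kappa}.
\end{equation}
Our main result covers discrete and embedded eigenvalues alike.

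\begin{Theorem}\label{Thm.main}
Let either $d\geq2$ and $s>d/2$, or $d=1$ and $s\geq2$. For every finite complex measure~$V$,
\begin{equation}\label{bound}
 \sigma_\mathrm{p}(H_V)\subset
 \left\{\lambda\in\Com:\ |\lambda|^{1-\kappa}\leq A_{d,s}\,\|V\|\right\}.
\end{equation}
\end{Theorem}

The number $A_{d,s}$ is the best constant for the lowest eigenvalue with real potentials (cf.~\cite{NW} and~\eqref{Sobolev} below). Together with the case $d=s=1$, the theorem covers all polyharmonic operators whose order exceeds the dimension. The values $A_{1,2}=2^{-3/2}$ and $A_{3,2}=(4\sqrt2\,\pi)^{-1}$ reproduce $C_1$ and $C_3$, while $A_{2,2}=\frac18$ proves the conjecture of~\cite{IKL}.

\begin{Corollary}\label{Cor.2D}
If $V\in L^1(\Real^2)$, then every eigenvalue of $\Delta^2\dot{+}V$ satisfies
$|\lambda|\leq\frac1{64}\|V\|_{L^1(\Real^2)}^2$.
\end{Corollary}

A restriction on $s$ is necessary in one dimension. In fact, the Schr\"odinger case of~\cite{AAD} is an isolated point of the set of admissible powers.

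\begin{Theorem}\label{Thm.line}
Let $d=1$ and $s>\frac12$. There is a number $s_*\in(\frac56,1)$ such that~\eqref{bound} holds for all finite complex measures $V$ if, and only if,
\[
 s\in(\tfrac12,s_*]\cup\{1\}\cup[2,\infty).
\]
For each $s\in(s_*,1)\cup(1,2)$, the inclusion is violated by a non-real eigenvalue for some $V\in C_0^\infty(\Real)$.
\end{Theorem}

The threshold $s_*$ is the unique zero of the function~\eqref{Phi}. Our last result shows that the disk is optimal in every direction off the positive half-axis, and it lists all cases of equality.

\begin{Theorem}\label{Thm.opt}
Let $(d,s)$ be a pair for which Theorem~\ref{Thm.main} or~\ref{Thm.line} asserts~\eqref{bound}.
\begin{enumerate}
\item[\rm(i)] A number $\lambda$ with $|\lambda|^{1-\kappa}=A_{d,s}\|V\|$ is an eigenvalue of $H_V$ if, and only if, $\lambda\notin[0,\infty)$ and $V=-A_{d,s}^{-1}(-\lambda)^{1-\kappa}\delta_{x_0}$ for some $x_0\in\Real^d$. In particular, the inequality in~\eqref{bound} is strict for $V\in L^1(\Real^d)$.
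\item[\rm(ii)] For every $\lambda\in\Com\setminus[0,\infty)$ there are $V_\eps\in C_0^\infty(\Real^d)$ such that $\lambda\in\sigma_\mathrm{p}(H_{V_\eps})$ and $A_{d,s}\|V_\eps\|\to|\lambda|^{1-\kappa}$ as $\eps\to0^+$.
\end{enumerate}
\end{Theorem}

As in~\cite{AAD,IKL}, the enclosure follows once the modulus of the free Green's function is known to be largest on the diagonal. (The role of this diagonal dominance is discussed in~\cite{CIKS}.) Our contribution is to decide when it holds. The main observation is that, for $s\geq1$, the normalised Green's function in a higher dimension is an average of dilations of the one in a lower dimension. This leaves $d=1$ and $d=2$, where the Phragm\'en--Lindel\"of principle reduces the problem to an inequality in one real variable.

We do not determine the best constant in the two exceptional intervals of Theorem~\ref{Thm.line}. It is at most $\sqrt2\,A_{1,s}$, see Remark~\ref{Rem.exc}.

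Section~\ref{Sec.pre} defines the operators. Section~\ref{Sec.BS} shows that~\eqref{bound} is equivalent to diagonal dominance. Theorems~\ref{Thm.main} and~\ref{Thm.line} are proved in Section~\ref{Sec.proofs}, and Theorem~\ref{Thm.opt} in Section~\ref{Sec.end}.

\section{Definition of polyharmonic operators}\label{Sec.pre}

We write $\hat\psi(\xi):=\int e^{-ix\cdot\xi}\psi(x)\,dx$ and use principal branches of all powers. The free operator $H_0=(-\Delta)^s$ corresponds to the closed form
\[
 h_0[\psi]:=(2\pi)^{-d}\int_{\Real^d}|\xi|^{2s}|\hat\psi(\xi)|^2\,d\xi,
 \qquad \psi\in H^s(\Real^d).
\]
Its spectrum is $[0,\infty)$ and it has no eigenvalues. We shall repeatedly use Euler's integrals
\begin{equation}\label{Euler}
 \frac{2s}{\pi}\int_0^\infty\frac{\rho^{n-1}\,d\rho}{1+\rho^{2s}}=\frac1{\sin\frac{\pi n}{2s}},
 \qquad
 \frac{2s}{\pi}\pv\int_0^\infty\frac{\rho^{n-1}\,d\rho}{1-\rho^{2s}}=\cot\frac{\pi n}{2s},
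 \qquad 0<\Re n<2s.
\end{equation}

Since $2s>d$, every $\psi\in H^s(\Real^d)$ has an integrable Fourier transform. Hence it is continuous and vanishes at infinity. The Schwarz inequality and~\eqref{Euler} give, for all $E>0$,
\begin{equation}\label{Sobolev}
 \|\psi\|_\infty^2\leq A_{d,s}\,E^{\kappa-1}\bigl(h_0[\psi]+E\|\psi\|_{L^2}^2\bigr).
\end{equation}
Taking $E$ large, we see that $v[\psi]:=\int|\psi|^2\,dV$ is $h_0$-bounded with relative bound zero. Thus $h_0+v$ is closed and sectorial on $H^s(\Real^d)$, and $H_V$ is defined as the associated m-sectorial operator \cite[Thms.~VI.1.33 and VI.2.1]{Kato}. By this definition, a non-zero $\psi\in H^s(\Real^d)$ is an eigenfunction with eigenvalue $\lambda$ if, and only if,
\begin{equation}\label{ev}
 (|\xi|^{2s}-\lambda)\,\hat\psi(\xi)=-\widehat{\psi V}(\xi)
 \qquad\mbox{for almost every }\xi.
\end{equation}

\section{The Birman--Schwinger principle}\label{Sec.BS}

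Let $j_d(r)$ be the mean of $\cos(r\omega_1)$ over the unit vectors $\omega\in\Real^d$. Thus $j_1=\cos$, $j_2=J_0$, and $|j_d|,|j_d'|\leq1$. For $z\in\Com\setminus[0,\infty)$, the resolvent $(H_0-z)^{-1}$ is the convolution with the even, bounded and uniformly continuous function
\begin{equation}\label{Green}
 G_z(x):=\frac1{(2\pi)^d}\int_{\Real^d}\frac{e^{ix\cdot\xi}\,d\xi}{|\xi|^{2s}-z}
 =A_{d,s}\,\frac{\sin\pi\kappa}{\pi}\int_0^\infty\frac{j_d(|x|E^{1/(2s)})\,E^{\kappa-1}}{E-z}\,dE.
\end{equation}
In particular, $G_z(0)=A_{d,s}(-z)^{\kappa-1}$. The quantity to be computed is
\[
 M_{d,s}:=\sup\left\{\frac{|G_z(x)|}{|G_z(0)|}:\ x\in\Real^d,\ z\in\Com\setminus[0,\infty)\right\}\geq1.
\]
Fix a unit vector $e_1$ and define a holomorphic function on the strip $\Sigma:=\{|\Im\zeta|<\frac{\pi}{2s}\}$ by
\[
 F_d(\zeta):=\frac{G_z(e_1)}{G_z(0)},\qquad z=-e^{2s\zeta}.
\]
By scaling,
\begin{equation}\label{scaling}
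 \frac{G_z(x)}{G_z(0)}=F_d(\zeta+\log|x|),\qquad z=-e^{2s\zeta},\quad x\neq0.
\end{equation}
Along the real axis, $F_d$ therefore tends to $1$ at $-\infty$ and, by the Riemann--Lebesgue lemma, to $0$ at $+\infty$. It also follows that $M_{d,s}=\sup_\Sigma|F_d|$.

The last integral in~\eqref{Green} is a Cauchy integral whose density is smooth on $(0,\infty)$. By the Sokhotski--Plemelj theorem, it extends continuously in $z$ to either side of $(0,\infty)$, and
\begin{equation}\label{bv}
 G_{1\pm i0}(x)=A_{d,s}\sin(\pi\kappa)\,\bigl[-S(|x|)\pm i\,j_d(|x|)\bigr].
\end{equation}
Here, with $c:=\cot\pi\kappa$,
\begin{equation}\label{S}
 S(r):=\frac{2s}{\pi}\pv\int_0^\infty\frac{j_d(r\rho)\,\rho^{d-1}}{1-\rho^{2s}}\,d\rho
 =c\,j_d(r)+\frac{2s}{\pi}\int_0^\infty\frac{j_d(r\rho)-j_d(r)}{1-\rho^{2s}}\,\rho^{d-1}\,d\rho.
\end{equation}
The second expression comes from~\eqref{Euler}. It shows that $S$ is continuous on $[0,\infty)$ and $S(0)=c$.

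\begin{Lemma}\label{Lem.PL}
One has
\begin{equation}\label{M}
 M_{d,s}^2=\sup_{r>0}\frac{S(r)^2+j_d(r)^2}{1+c^2}.
\end{equation}
If $M_{d,s}=1$, then $|G_z(x)|<|G_z(0)|$ for all $x\neq0$ and $z\notin[0,\infty)$.
\end{Lemma}

\begin{proof}
Let $|z|=1$ and $z\neq1$, so that $|E-z|\geq|E-1|$ for $E>0$. The contribution of $E\notin[\frac12,2]$ to~\eqref{Green} is bounded uniformly in $x$ and $z$. On $[\frac12,2]$ the density has Lipschitz constant at most $C(1+|x|)$. We subtract its value at $E=1$ and note that $\int_{1/2}^2(E-z)^{-1}dE$ is bounded uniformly in $z$. This gives $|G_z(x)|\leq C(1+|x|)$. By~\eqref{scaling}, $|F_d(\zeta)|\leq C(1+e^{\Re\zeta})$ in $\Sigma$.

The function $F_d$ is continuous on the closed strip, so the Phragm\'en--Lindel\"of principle yields $\sup_\Sigma|F_d|=\sup_{\partial\Sigma}|F_d|$. By~\eqref{scaling} and~\eqref{bv}, the value of $|F_d(\zeta)|^2$ on $\partial\Sigma$ is the quotient in~\eqref{M} at $r=e^{\Re\zeta}$. The last claim is the maximum principle for the non-constant function $F_d$.
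\end{proof}

Eigenfunctions are bounded, so we can run the Birman--Schwinger argument in the supremum norm. Embedded eigenvalues are handled by a limiting procedure in the spirit of \cite[Prop.~3.1]{FS} and \cite[Lem.~1]{IKL}. For $\lambda>0$ we set $G_\lambda:=\frac12(G_{\lambda+i0}+G_{\lambda-i0})$. By~\eqref{bv} and scaling, this is a continuous function of $x$, and
\begin{equation}\label{embedded}
 |G_\lambda(0)|=A_{d,s}\,\lambda^{\kappa-1}|\cos\pi\kappa|<A_{d,s}\,\lambda^{\kappa-1},\qquad\lambda>0.
\end{equation}

\begin{Lemma}\label{Lem.BS}
Assume $M_{d,s}<\infty$. If $\psi$ is an eigenfunction of $H_V$ with eigenvalue $\lambda\neq0$, then
\begin{equation}\label{BS}
 \psi(x)=-\int_{\Real^d}G_\lambda(x-y)\,\psi(y)\,dV(y),\qquad x\in\Real^d.
\end{equation}
Every eigenvalue satisfies $|\lambda|^{1-\kappa}\leq M_{d,s}A_{d,s}\|V\|$.
\end{Lemma}

\begin{proof}
For $z\notin[0,\infty)$, Fubini's theorem and~\eqref{ev} give
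\[
 -\int_{\Real^d}G_z(x-y)\,\psi(y)\,dV(y)
 =\frac1{(2\pi)^d}\int_{\Real^d}e^{ix\cdot\xi}\,\frac{|\xi|^{2s}-\lambda}{|\xi|^{2s}-z}\,\hat\psi(\xi)\,d\xi.
\]
If $\lambda\notin[0,\infty)$, take $z=\lambda$. If $\lambda>0$, take $z=\lambda\pm i\eps$, let $\eps\to0^+$ and average over the two signs. Dominated convergence applies on the left because $M_{d,s}<\infty$, and on the right because $\hat\psi\in L^1$ and the fraction has modulus at most one. This proves~\eqref{BS}.

In both cases $|G_\lambda|\leq M_{d,s}A_{d,s}|\lambda|^{\kappa-1}$. The eigenvalue bound follows by taking the supremum of the modulus in~\eqref{BS}. For $\lambda=0$ it is trivial.
\end{proof}

In the opposite direction, we construct potentials with a prescribed eigenvalue.

\begin{Lemma}\label{Lem.construct}
Let $\lambda\notin[0,\infty)$, let $x_1,\dots,x_n\in\Real^d$ be distinct and let $a_1,\dots,a_n\in\Com$. Suppose that $b_j:=\sum_l a_lG_\lambda(x_j-x_l)\neq0$ for all $j$. Then there are $V_\eps\in C_0^\infty(\Real^d)$ such that $\lambda\in\sigma_\mathrm{p}(H_{V_\eps})$ and $\|V_\eps\|\to\sum_j|a_j/b_j|$ as $\eps\to0^+$.
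\end{Lemma}

\begin{proof}
Let $\eta_\eps\geq0$ be smooth, of integral one and supported in $\{|x|<\eps\}$. Put $f_\eps:=\sum_la_l\,\eta_\eps(\cdot-x_l)$ and $\psi_\eps:=G_\lambda*f_\eps$. The function $\psi_\eps$ belongs to $H^t(\Real^d)$ for all $t$. By continuity of $G_\lambda$, we have $\sup_{|x-x_j|\leq\eps}|\psi_\eps(x)-b_j|\to0$. For small $\eps$ we may therefore set $V_\eps:=-f_\eps/\psi_\eps$ on these disjoint balls and $V_\eps:=0$ elsewhere. Then $(H_0-\lambda)\psi_\eps=f_\eps=-V_\eps\psi_\eps$, and $\|V_\eps\|$ has the stated limit.
\end{proof}

\begin{Corollary}\label{Cor.BS}
If $M_{d,s}=1$, then~\eqref{bound} holds for all finite complex measures $V$. If $M_{d,s}>1$, then~\eqref{bound} is violated by a non-real eigenvalue for some $V\in C_0^\infty(\Real^d)$.
\end{Corollary}

\begin{proof}
The first claim is contained in Lemma~\ref{Lem.BS}. If $M_{d,s}>1$, there are $\lambda\notin[0,\infty)$ and $y\neq0$ such that $G_\lambda(y)=\varrho\,\omega\,G_\lambda(0)$ with $\varrho>1$ and $|\omega|=1$. The number $\lambda$ is not negative, because otherwise $G_\lambda$ would have a positive Fourier transform. We apply Lemma~\ref{Lem.construct} to the points $0,y$ and the coefficients $1,t\bar\omega$ with small $t>0$. This gives
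\[
 \lim_{\eps\to0^+}A_{d,s}|\lambda|^{\kappa-1}\|V_\eps\|
 =\frac1{1+t\varrho}+\frac{t}{|\varrho\,\omega+t\bar\omega|}
 =1-t\Bigl(\varrho-\frac1\varrho\Bigr)+O(t^2)<1.\qedhere
\]
\end{proof}

\section{Proofs}\label{Sec.proofs}

We begin with the comparison of different dimensions. Factorising a random variable by inspecting the Gamma functions in its moments is a standard device in probability, see for instance~\cite{Janson}. We need the following case of the L\'evy--Khintchine theorem \cite[Thm.~8.1]{Sato}. If $n\geq0$ and $\int_\Real\min\{1,|x|\}\,n(x)\,dx<\infty$, then there is a real random variable $Y$ with
\begin{equation}\label{LK}
 \Ex\,e^{pY}=\exp\int_\Real(e^{px}-1)\,n(x)\,dx,\qquad p\in i\Real.
\end{equation}

\begin{Lemma}\label{Lem.dim}
If $s\geq1$ and $1\leq d<d'<2s$, then $M_{d',s}\leq M_{d,s}$.
\end{Lemma}

\begin{proof}
Let $X_d$ be the modulus of the first coordinate of a random vector in $\Real^d$ with density proportional to $(1+|\xi|^{2s})^{-1}$. By~\eqref{Green} and~\eqref{scaling} with $z=-1$,
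\begin{equation}\label{cos}
 F_d(u)=\Ex\cos(e^uX_d),\qquad u\in\Real.
\end{equation}
Put $a:=d/2$ and $b:=d'/2$, so that $0<a<b<s$, and let $p\in i\Real$. The mean of $|\omega_1|^{2p}$ over the unit sphere of $\Real^d$ equals $\Gamma(\frac12+p)\Gamma(a)/[\Gamma(\frac12)\Gamma(a+p)]$. Computing the radial integral by~\eqref{Euler}, we find
\[
 \Ex X_d^{2p}=\frac{\Gamma(\frac12+p)}{\Gamma(\frac12)}\,\frac{g(a)}{g(a+p)},
 \qquad
 g(u):=\Gamma(u)\sin\frac{\pi u}{s}=\frac{\pi\,\Gamma(u)}{\Gamma(\frac us)\,\Gamma(\frac{s-u}{s})}.
\]
The same formula holds for $X_{d'}$ with $b$ in place of $a$.

Integrating Gauss's formula for $\Gamma'/\Gamma$ gives, for $\sigma>0$,
\[
 \frac{\Gamma(\frac{a+p}{\sigma})\,\Gamma(\frac b\sigma)}{\Gamma(\frac a\sigma)\,\Gamma(\frac{b+p}{\sigma})}
 =\exp\int_0^\infty(e^{-px}-1)\,\frac{e^{-ax}-e^{-bx}}{1-e^{-\sigma x}}\,\frac{dx}{x}.
\]
We use this identity three times: with $\sigma=1$, with $\sigma=s$, and with $\sigma=s$ and $(a,b,p)$ replaced by $(s-b,s-a,-p)$. The result is
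\[
 \frac{\Ex X_{d'}^{2p}}{\Ex X_d^{2p}}=\frac{g(a+p)\,g(b)}{g(a)\,g(b+p)}
 =\exp\int_\Real(e^{px}-1)\,n(x)\,dx,
\]
where, for $x>0$,
\[
 n(-x):=\frac{e^{-ax}-e^{-bx}}{x}\left[\frac1{1-e^{-x}}-\frac1{1-e^{-sx}}\right],
 \qquad
 n(x):=\frac{e^{-(s-b)x}-e^{-(s-a)x}}{x\,(1-e^{-sx})}.
\]
The function $n$ is non-negative because $a<b$ and $s\geq1$. It is $O(|x|^{-1})$ at the origin and decays exponentially at infinity.

Take $Y$ as in~\eqref{LK}, independent of $X_d$. Then $2\log X_{d'}$ and $2\log X_d+Y$ have the same characteristic function, hence the same law. By~\eqref{cos},
\begin{equation}\label{mixture}
 F_{d'}(\zeta)=\Ex\,F_d(\zeta+Y/2)
\end{equation}
for real $\zeta$. We may assume $M_{d,s}<\infty$. Then the right-hand side is holomorphic in $\Sigma$ and bounded by $M_{d,s}$. By the identity theorem, \eqref{mixture} holds in all of $\Sigma$.
\end{proof}

In dimensions one and two we subtract the resolvent of the Laplacian, which removes the singularity in~\eqref{S}. On the line, a splitting of this kind was used by Kwa\'snicki~\cite{Kw} for generators of L\'evy processes. For $t,\tau>0$, put
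\[
 w_s(t):=\frac{s}{1-t^s}-\frac1{1-t},
 \qquad
 m_s(\tau):=-\frac{s\sin\pi s}{\pi\,(\tau^s+\tau^{-s}-2\cos\pi s)}.
\]
The singularity of $w_s$ at $t=1$ is removable. Note that $w_1=0$ and $w_2(t)=(1+t)^{-1}$.

\begin{Lemma}\label{Lem.w}
Let $s>\frac12$.
\begin{enumerate}
\item[\rm(i)] The function $w_s(t)$ is increasing in $s$. It is monotone in $t$, with limits $s-1$ at $0$ and $0$ at $\infty$.
\item[\rm(ii)] If $s<2$, then
\begin{equation}\label{Stieltjes}
 w_s(t)=\int_0^\infty\frac{m_s(\tau)}{t+\tau}\,d\tau.
\end{equation}
If $2<s<3$, the same holds with the term $2\Re\frac{k^2}{t+k^2}$ added on the right, where $k:=\sin\frac\pi s-i\cos\frac\pi s$.
\item[\rm(iii)] If $1<s<2$, then $m_s>0$, $\int_0^\infty m_s(\tau)\,d\tau=1$ and $\int_0^\infty\tau^{-1}m_s(\tau)\,d\tau=s-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Differentiation in $s$ gives $w_s(t)=\int_1^sq(t^\sigma)\,d\sigma$, where
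\[
 q(y):=\frac{1-y+y\log y}{(1-y)^2}=\int_0^\infty\frac{\tau\,d\tau}{(\tau+y)(1+\tau)^2}.
\]
The function $q$ decreases from $1$ to $0$, which proves~(i).

Let $s<3$ and $s\neq2$. Then $w_s$ is meromorphic in $\Com\setminus(-\infty,0]$, bounded near $0$, and tends to $0$ at infinity. It has continuous boundary values on the negative half-axis, with $\Im w_s(-\tau\pm i0)=\mp\pi m_s(\tau)$. It has no poles if $s<2$. If $2<s<3$, its poles are $e^{2\pi i/s}=-k^2$ and $-\bar k^2$; they are simple, with residues $k^2$ and $\bar k^2$. Cauchy's formula on a keyhole contour gives~(ii).

For $1<s<2$ we have $\sin\pi s<0$, $tw_s(t)\to1$ as $t\to\infty$, and $w_s(t)\to s-1$ as $t\to0$. Monotone convergence in~\eqref{Stieltjes} gives~(iii).
\end{proof}

Consider now $d=1$, so that $c=\cot\frac\pi{2s}$. We use the classical integrals
\[
 \frac2\pi\pv\int_0^\infty\frac{\cos r\rho}{1-\rho^2}\,d\rho=\sin r,
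 \qquad
 \frac2\pi\int_0^\infty\frac{\cos r\rho}{\rho^2+\mu^2}\,d\rho=\frac{e^{-r\mu}}{\mu},
 \qquad r\geq0,\quad\Re\mu>0.
\]
The first one gives
\begin{equation}\label{W}
 S(r)=\sin r+W(r),\qquad W(r):=\frac2\pi\int_0^\infty w_s(\rho^2)\cos(r\rho)\,d\rho,\qquad W(0)=c.
\end{equation}
By Lemma~\ref{Lem.PL}, $M_{1,s}=1$ if, and only if, for all $r>0$,
\begin{equation}\label{crit}
 S(r)^2\leq c^2+\sin^2r,
 \qquad\mbox{or equivalently,}\qquad
 W(r)^2+2W(r)\sin r\leq c^2.
\end{equation}
By Lemma~\ref{Lem.w}(i), the function $w_s(\rho^2)$ has a fixed sign and total variation $|s-1|$. Hence, integrating by parts for the second bound,
\begin{equation}\label{W.bounds}
 |W(r)|\leq|c|,\qquad |W(r)|\leq\frac{2|s-1|}{\pi r}.
\end{equation}
Finally, Lemma~\ref{Lem.w}(ii) and Fubini's theorem give
\begin{equation}\label{Laplace}
 W(r)=2\int_0^\infty m_s(\mu^2)\,e^{-r\mu}\,d\mu+
 \begin{cases}
 0&\mbox{if }\ \frac12<s<2,\\
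 2\Re(ke^{-kr})&\mbox{if }\ 2<s<3.
 \end{cases}
\end{equation}

\begin{Lemma}\label{Lem.1D}
If $s\geq2$, then $M_{1,s}=1$.
\end{Lemma}

\begin{proof}
We verify~\eqref{crit}, noting that $c\geq1$. If $r\geq\pi$, then~\eqref{W.bounds} and $s\geq2$ give
\[
 1+|W(r)|\leq1+\frac{2(s-1)}{\pi^2}\leq\frac{2s}{\pi}\leq\frac1{\sin\frac\pi{2s}}=\sqrt{1+c^2},
\]
and~\eqref{crit} follows by squaring. From now on let $0\leq r\leq\pi$. Then $S(r)\geq W(r)\geq-c$, so it remains to prove
\begin{equation}\label{upper}
 S(r)\leq\sqrt{c^2+\sin^2r}.
\end{equation}

We insert the identity $\cos r\rho-\cos r=(1-\rho^2)\int_0^r\sin(r-t)\cos(t\rho)\,dt$ into~\eqref{S}. The function $(1-\rho^2)/(1-\rho^{2s})$ is positive and integrable, so~\eqref{Euler} yields
\begin{equation}\label{Duhamel}
 |S(r)-c\cos r|\leq(1-\cos r)\,\frac{2s}{\pi}\int_0^\infty\frac{1-\rho^2}{1-\rho^{2s}}\,d\rho
 =(1-\cos r)\Bigl(c-\cot\frac{3\pi}{2s}\Bigr).
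\end{equation}
If $s\geq3$, then $\cot\frac{3\pi}{2s}\geq0$. Hence $S(r)\leq c$, and~\eqref{upper} holds.

For $2\leq s<3$ we claim that
\begin{equation}\label{compare}
 W(r)\leq Z(r):=c\,e^{-r/c},\qquad 0\leq r\leq\pi.
\end{equation}
This implies~\eqref{upper}, because
\[
 (Z(r)+\sin r)^2-c^2-\sin^2r=2Z(r)\bigl(\sin r-c\sinh(r/c)\bigr)\leq0.
\]
If $s=2$, then $W(r)=e^{-r}=Z(r)$. Let $2<s<3$. Then $m_s<0$ and $m_s(\mu^2)=O(\mu^{-2s})$ at infinity, so $W\in C^2([0,\infty))$ by~\eqref{Laplace}. By~\eqref{Duhamel}, $S(r)=c+O(r^2)$. Therefore $W$ and $Z$ have the same value $c$ and the same derivative $-1$ at $r=0$.

Put $\vartheta:=\pi/s\in(\frac\pi3,\frac\pi2)$ and $L:=\partial_r^2+2\sin\vartheta\,\partial_r+1$. This operator annihilates $e^{-kr}$ and $e^{-\bar kr}$. For real $\mu$ it multiplies $e^{-r\mu}$ by $\mu^2-2\mu\sin\vartheta+1>0$. Thus $LZ\geq0$, while $LW\leq0$ by~\eqref{Laplace}. Variation of constants gives
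\[
 (Z-W)(r)=\int_0^r e^{-t\sin\vartheta}\,\frac{\sin(t\cos\vartheta)}{\cos\vartheta}\,\bigl[L(Z-W)\bigr](r-t)\,dt\geq0
\]
for $0\leq r\leq\pi$, which is~\eqref{compare}.
\end{proof}

In the plane we need the following facts about the Bessel functions $J_0,Y_0,K_0$ and the Struve function $\mathbf{H}_0$, valid for $r,\tau>0$:
\begin{gather}
 \int_0^\infty\frac{J_0(r\rho)\,\rho}{\rho^2+\tau}\,d\rho=K_0(r\sqrt\tau),
 \qquad
 \frac2\pi\pv\int_0^\infty\frac{J_0(r\rho)\,\rho}{1-\rho^2}\,d\rho=Y_0(r),
 \label{B1}\\
 K_0(r)=\int_0^\infty e^{-r\cosh u}\,du,
 \qquad
 \Lambda(r):=\int_0^\infty e^{-r\sinh u}\,du=\frac\pi2\bigl(\mathbf{H}_0(r)-Y_0(r)\bigr),
 \label{B2}\\
 J_0(r)+i\,\mathbf{H}_0(r)=\frac2\pi\int_0^{\pi/2}e^{ir\cos u}\,du,
 \qquad
 J_0(r)^2+Y_0(r)^2\leq\frac2{\pi r}.
 \label{B3}
\end{gather}
Formulae~\eqref{B1} describe the Green's function of the planar Laplacian and the real part of its boundary value. The other identities are in \cite[Chs.~9 and~12]{AS}, and the inequality is in \cite[\S13.74]{Watson}.

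\begin{Lemma}\label{Lem.2D}
If $1<s\leq2$, then $M_{2,s}=1$.
\end{Lemma}

\begin{proof}
Write $S_s$ for the function~\eqref{S} with $d=2$. Here $c=\cot\frac\pi s\leq0$. By Lemma~\ref{Lem.PL}, we have to show that $S_s^2+J_0^2\leq1+c^2$ on $(0,\infty)$.

Let $d\nu(\tau):=m_s(\tau)\,d\tau$ if $s<2$, and let $\nu:=\delta_1$ if $s=2$. By Lemma~\ref{Lem.w}, $\nu$ is a probability measure with $w_s(t)=\int(t+\tau)^{-1}d\nu(\tau)$ and $\int\tau^{-1}d\nu(\tau)=s-1\leq1$. By~\eqref{B1},
\[
 S_s(r)=Y_0(r)+\frac2\pi\int K_0(r\sqrt\tau)\,d\nu(\tau).
\]
Fubini's theorem applies here because $w_s(\rho^2)|J_0(r\rho)|\rho=O(\rho^{-3/2})$ at infinity. By~\eqref{B2}, $0<K_0\leq\Lambda$. Moreover, the function
\[
 y\mapsto\Lambda(r/\sqrt y)=\int_0^\infty e^{-v}\sqrt{\frac{y}{r^2+v^2y}}\,dv
\]
is increasing and concave on $(0,\infty)$. Jensen's inequality in the variable $y=1/\tau$ thus gives $\int K_0(r\sqrt\tau)\,d\nu(\tau)\leq\Lambda(r)$. Consequently,
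\begin{equation}\label{sandwich}
 Y_0(r)\leq S_s(r)\leq\mathbf{H}_0(r),\qquad r>0.
\end{equation}

Near the origin we need a better lower bound. Adding the series of $Y_0$ and $K_0$ \cite[9.1.13, 9.6.13]{AS}, we get, for $0<r\leq1$,
\[
 S_2(r)=Y_0(r)+\frac2\pi K_0(r)
 =\frac4\pi\sum_{l\geq1\ \mathrm{odd}}\frac{(r/2)^{2l}}{(l!)^2}\left[\frac{\Gamma'(l+1)}{\Gamma(l+1)}-\log\frac r2\right]\geq0.
\]
Since $w_2\geq w_s$ and $J_0\leq1$, the definition~\eqref{S} gives
\[
 S_2(r)-S_s(r)=\frac2\pi\int_0^\infty(w_2-w_s)(\rho^2)\,J_0(r\rho)\,\rho\,d\rho\leq S_2(0)-S_s(0)=-c.
\]
Hence $S_s(r)\geq c$ for $0<r\leq1$.

There are now three cases. If $S_s(r)\geq0$, then $S_s^2+J_0^2\leq\mathbf{H}_0^2+J_0^2\leq1$ at $r$, by~\eqref{sandwich} and~\eqref{B3}. If $S_s(r)<0$ and $r\geq1$, the same two formulae give $S_s^2+J_0^2\leq Y_0^2+J_0^2<1$. If $S_s(r)<0$ and $r\leq1$, then $S_s^2\leq c^2$ and $J_0^2\leq1$.
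\end{proof}

\subsection{Proof of Theorem~\ref{Thm.main}}

If $s\geq2$, Lemmas~\ref{Lem.1D} and~\ref{Lem.dim} give $M_{d,s}=1$ for all $1\leq d<2s$. If $s<2$, the hypotheses force $d\geq2$ and $s>1$, and $M_{d,s}=1$ follows from Lemmas~\ref{Lem.2D} and~\ref{Lem.dim}. In both cases Corollary~\ref{Cor.BS} yields~\eqref{bound}.\qed

\begin{Remark}
The pair $d=s=2$ is covered by both arguments, so Corollary~\ref{Cor.2D} has two proofs. The first one shows that the planar kernel bound is a consequence of the one-dimensional kernel bound of~\cite{IKL}.
\end{Remark}

\subsection{Proof of Theorem~\ref{Thm.line}}

By Corollary~\ref{Cor.BS}, we must find all $s$ for which~\eqref{crit} holds for every $r>0$. It does for $s\geq2$ by Lemma~\ref{Lem.1D}, and for $s=1$ because then $W=0$.

\medskip
\emph{The case $1<s<2$.}
By~\eqref{W}, \eqref{Laplace} and Lemma~\ref{Lem.w}(iii), the positive measure $d\eta(\mu):=2m_s(\mu^2)\,d\mu$ has mass $c$ and first moment $1$. It is not a point mass, so the Schwarz inequality gives $\int\mu^2\,d\eta>1/c$, where the integral may be infinite. We write
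\[
 S(r)-c=\sin r-r+\int_0^\infty(e^{-r\mu}-1+r\mu)\,d\eta(\mu).
\]
The integrand is non-negative, and Fatou's lemma yields
\[
 \liminf_{r\to0^+}\frac{S(r)^2-c^2}{r^2}\geq c\int_0^\infty\mu^2\,d\eta(\mu)>1.
\]
Hence~\eqref{crit} fails for small $r$.

\medskip
\emph{The case $\frac12<s<1$.}
Put
\[
 \gamma:=-c=\tan\frac{\pi(1-s)}{2s},
 \qquad
 N(r):=-W(r)=\frac{s\sin\pi s}{\pi}\int_0^\infty\frac{e^{-r\mu}\,d\mu}{\cosh(2s\log\mu)-\cos\pi s}.
\]
The function $N$ is positive and decreasing, with $N(0)=\gamma$. Condition~\eqref{crit} reads $N^2-2N\sin r\leq\gamma^2$, which holds whenever $\sin r\geq0$. If $\sin r<0$, there is $r'\in I:=[\pi,\frac{3\pi}2]$ with $r'\leq r$ and $\sin r'=\sin r$, and the condition at $r'$ implies the condition at $r$. Therefore $M_{1,s}=1$ if, and only if, $\Phi(s)\geq0$, where
\begin{equation}\label{Phi}
 \Phi(s):=\min_{r\in I}\bigl[Q(s,r)+2\sin r\bigr],
 \qquad
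 Q(s,r):=\frac{\gamma^2}{N(r)}-N(r).
\end{equation}
The function $\Phi$ is continuous on $(\frac12,1)$. It remains to show that $\Phi(\frac56)>0$, that $\Phi$ is negative near $1$, and that $\Phi$ is strictly decreasing.

By~\eqref{W.bounds} and $\gamma\geq\frac\pi2(1-s)$,
\begin{equation}\label{seventh}
 \frac{N(r)}{\gamma}\leq\frac4{\pi^3}<\frac17,\qquad r\in I.
\end{equation}
For $s=\frac56$ we have $\gamma>\frac\pi{10}$, so $Q>\frac\pi{10}(7-\frac17)>2$ on $I$ and $\Phi(\frac56)>0$. As $s\to1^-$, the quotient $N(\frac{3\pi}2)/(1-s)$ has a finite positive limit, while $\gamma=O(1-s)$. Thus $Q(s,\frac{3\pi}2)\to0$, and $\Phi$ is negative near $1$.

To prove monotonicity, fix $r\in I$ and put $\alpha:=-\partial_s\log\gamma$ and $\beta:=-\partial_s\log N(r)$. Then
\begin{equation}\label{dQ}
 \partial_sQ=-\frac{\gamma^2}{N}\left[2\alpha-\Bigl(1+\frac{N^2}{\gamma^2}\Bigr)\beta\right],
 \qquad
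 \alpha=\frac{\pi}{s^2\sin\frac{\pi(1-s)}{s}}\geq\frac1{s(1-s)}\geq4.
\end{equation}
Let $\theta:=-\cos\pi s\in(0,1)$ and $\ell:=|\log\mu|$. Denote by $\langle\cdot\rangle$ the mean over $\mu\in(0,\infty)$ with respect to the weight
\[
 f(\mu):=\frac{\mu^{2s}e^{-r\mu}}{D(\mu)},\qquad D(\mu):=1+2\theta\mu^{2s}+\mu^{4s},
\]
which is half of the integrand in $N$. Differentiating under the integral sign, we get
\begin{equation}\label{beta}
\begin{aligned}
 \beta&=-\frac1s-\pi\cot\pi s+\left\langle\frac{2\ell\sinh(2s\ell)+\pi\sin\pi s}{\cosh(2s\ell)+\theta}\right\rangle\\
 &\leq-1+\frac\pi{\sin\pi s}+2\langle\ell\rangle
 \leq\alpha-1+2\langle\ell\rangle.
\end{aligned}
\end{equation}
Here we used $\frac{\sin\pi s}{1+\theta}-\cot\pi s=\frac1{\sin\pi s}$ and $\sin\pi s\geq\pi s(1-s)$.

To estimate $\langle\ell\rangle$, write $y:=\mu^{2s}$. Clearly $y(y+\theta)\leq D$. Also $y+\theta\leq D$, since this inequality is affine in $\theta$ and holds for $\theta=0$ and $\theta=1$. As $2s>1$, it follows that
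\[
 0\leq\frac{D'}{D}=\frac{4s}{\mu}\,\frac{y(y+\theta)}{D}\leq\frac{4s}{\mu}\min\{1,y\}\leq4s.
\]
The identities $\int_0^\infty f'=0$ and $\int_0^\infty(\mu f)'=0$ now give
\[
 2s\langle\mu^{-1}\rangle=r+\langle D'/D\rangle\leq r+4s,
 \qquad
 r\langle\mu\rangle=2s+1-\langle\mu D'/D\rangle\leq3.
\]
Hence $\langle\mu^{-1}\rangle<7$ and $\langle\mu\rangle<1$. By Jensen's inequality, $\langle\ell\rangle\leq\log\langle\mu+\mu^{-1}\rangle<\log8<2.1$. Thus~\eqref{beta} gives $\beta\leq\alpha+3.2\leq1.8\,\alpha$. By~\eqref{seventh}, the bracket in~\eqref{dQ} is at least $(2-\frac{50}{49}\cdot1.8)\,\alpha>0$. So $Q(s,r)$ is strictly decreasing in $s$ for each $r\in I$, and $\Phi$ is strictly decreasing too. We take $s_*$ to be its unique zero.\qed

\begin{Remark}\label{Rem.exc}
For $d=1$ and any $s>\frac12$, formulae~\eqref{W} and~\eqref{W.bounds} give $S(r)^2+\cos^2r\leq(1+|c|)^2$. By Lemmas~\ref{Lem.PL} and~\ref{Lem.BS}, every eigenvalue therefore satisfies
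\[
 |\lambda|^{1-1/(2s)}\leq\frac{1+|\cot\frac\pi{2s}|}{2s}\,\|V\|\leq\sqrt2\,A_{1,s}\|V\|.
\]
\end{Remark}

\section{Optimality of the bounds}\label{Sec.end}

We now prove Theorem~\ref{Thm.opt}, whose hypothesis means that $M_{d,s}=1$. Delta potentials were already used to show optimality in~\cite{AAD} and \cite[Sec.~5]{IKL}. We show in addition that there are no other optimisers.

\subsection{The delta potential}

Let $\lambda\notin[0,\infty)$ and
\[
 V:=-G_\lambda(0)^{-1}\delta_{x_0}=-A_{d,s}^{-1}(-\lambda)^{1-\kappa}\delta_{x_0}.
\]
The function $\psi:=G_\lambda(\cdot-x_0)$ belongs to $H^s(\Real^d)$ because $2s>d$. It satisfies $\psi V=-\delta_{x_0}$, and hence~\eqref{ev}. So $\lambda$ is an eigenvalue with $|\lambda|^{1-\kappa}=A_{d,s}\|V\|$.

Conversely, let $\psi$ be an eigenfunction of some $H_V$ whose eigenvalue satisfies $|\lambda|^{1-\kappa}=A_{d,s}\|V\|$. Since $H_0$ has no eigenvalues, $V\neq0$ and $\lambda\neq0$. Let $x_0$ be any maximum point of $|\psi|$. By~\eqref{BS},
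\[
 \|\psi\|_\infty\leq\int_{\Real^d}|G_\lambda(x_0-y)|\,|\psi(y)|\,d|V|(y)
 \leq A_{d,s}|\lambda|^{\kappa-1}\|V\|\,\|\psi\|_\infty=\|\psi\|_\infty.
\]
Both factors in the integrand are continuous, so
\begin{equation}\label{equality}
 |\psi(y)|=\|\psi\|_\infty
 \quad\mbox{and}\quad
 |G_\lambda(x_0-y)|=A_{d,s}|\lambda|^{\kappa-1}
 \qquad\mbox{for all }y\in\supp V.
\end{equation}
By the first identity, we may choose $x_0\in\supp V$. The second identity with $y=x_0$ then excludes $\lambda>0$, in view of~\eqref{embedded}. For $\lambda\notin[0,\infty)$, the strict inequality of Lemma~\ref{Lem.PL} and~\eqref{equality} force $\supp V=\{x_0\}$. Finally, \eqref{BS} at $x=x_0$ gives $V(\{x_0\})=-G_\lambda(0)^{-1}$. This proves part~(i).

\subsection{Smooth potentials}

Let $\lambda\notin[0,\infty)$ and apply Lemma~\ref{Lem.construct} with $n=1$, $x_1=0$ and $a_1=1$. We obtain $V_\eps\in C_0^\infty(\Real^d)$ such that $\lambda\in\sigma_\mathrm{p}(H_{V_\eps})$ for all small $\eps$ and
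\[
 \lim_{\eps\to0^+}\|V_\eps\|_{L^1(\Real^d)}=|G_\lambda(0)|^{-1}=A_{d,s}^{-1}|\lambda|^{1-\kappa}.
\]
This proves part~(ii). In particular, the constants in Theorem~\ref{Thm.main} and Corollary~\ref{Cor.2D} cannot be lowered even for smooth, compactly supported potentials.\qed

\end{document}
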